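\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=red]{hyperref}

\newcommand{\Aff}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\moi}{moi}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

\begin{document}
\setcounter{tocdepth}{1}

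\title[Exponential sums of ideals]{Exponential sums and motivic oscillation index of ideals via volume estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2023, Nguyen attached exponential sums modulo $p^m$ and a motivic oscillation index to an ideal of $\ZZ[x_1,\dots,x_n]$, showed that this index detects complete intersections with rational singularities, and proved a variant of the averaged Igusa conjecture for these sums. We give short proofs of both theorems, without zeta functions, jet schemes or transfer principles. We also correct the first statement in the case of redundant generators. For $m\geq 2$, our proof of the second theorem uses only the Nullstellensatz, quadratic Gauss sums and the pigeonhole principle. It treats all primes at once and needs no averaging.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
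Let $\cI\subset\ZZ[x]=\ZZ[x_1,\dots,x_n]$ be generated by non-zero polynomials $f_1,\dots,f_r$, with $\cI_\QQ\neq(1)$, and put $X=\Spec(\ZZ[x]/\cI)$. The local densities of $X$, and with them the singular series of the circle method, are governed by complete exponential sums. For a prime $p$, an integer $m\geq1$ and $g\in\ZZ_p[x]$, we write
\[
\psi_m(z)=\exp(2\pi iz/p^m),\qquad S_g(p,m)=\int_{\ZZ_p^n}\psi_m(g(x))\,|dx|.
\]
We call $a\in\ZZ_p^r$ \emph{primitive} if $a\notin p\ZZ_p^r$, and we put $g_a=a_1f_1+\dots+a_rf_r$. Nguyen \cite{Ng} studied the averages
\[
E^{(r)}_\cI(p,m)=\int_{a\text{ primitive}}S_{g_a}(p,m)\,|da|
\]
and measured their decay as follows.

\begin{defn}[{\cite[Definition 1.1]{Ng}}]\label{def}
The index $\moi^{(r)}_\QQ(\cI)$ is the supremum of the $\sigma$ such that $E^{(r)}_\cI(p,m)=O_p(p^{-m\sigma})$ for every large prime $p$. By \eqref{EV} below, it depends only on $\cI_\QQ$ and $r$. The \emph{motivic oscillation index} $\moi_\QQ(\cI)$ is its value when $r$ is the least number of generators of $\cI_\QQ$.
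\end{defn}

Igusa's conjecture for exponential sums (see \cite{Ig,CMN}) raises two questions. What does this index say about the singularities of $X$? Which bounds for $E^{(r)}_\cI(p,m)$ hold uniformly in $p$? The two central results of \cite{Ng}, Theorems A and C there, address these questions. Our purpose is to give simpler proofs of both. We do not revisit the applications and local variants in \cite{Ng}.

\subsection{The results}
\subsubsection{The motivic oscillation index and rational singularities}
We write $\lct(\cI)$ for the log canonical threshold of $\cI_\QQ$. It is at most $r$.

\begin{thmA}[{cf.\ \cite[Theorem A]{Ng}}]
Let $\cI$, $r$ and $X$ be as above.
\begin{itemize}
\item[(i)] If $X_\QQ$ is a complete intersection of codimension $r$ in $\Aff^n_\QQ$ with rational singularities, then $\moi_\QQ(\cI)=\moi^{(r)}_\QQ(\cI)>r$.
\item[(ii)] In all other cases, $\moi^{(r)}_\QQ(\cI)=\lct(\cI)\leq r$.
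\item[(iii)] If $\moi_\QQ(\cI)\neq\moi^{(r)}_\QQ(\cI)$, then $X_\QQ$ is a complete intersection in $\Aff^n_\QQ$ with rational singularities, of codimension less than $r$.
\end{itemize}
\end{thmA}

\begin{remark}
Part (iii) contains the third assertion of \cite[Theorem A]{Ng}. The first two assertions there say that the following are equivalent: the hypothesis of (i), the conclusion of (i), the inequality $\moi_\QQ(\cI)>r$, and the condition $\moi^{(r)}_\QQ(\cI)\neq\lct(\cI)$. This follows at once from (i) and (ii) if $\moi_\QQ(\cI)\leq r$ or $\moi_\QQ(\cI)=\moi_\QQ^{(r)}(\cI)$, and in particular whenever $r$ is minimal.

In the remaining case the equivalence is false, and this case does occur. For $\cI=(x_1,2x_1)$ and $r=2$, formula \eqref{EV} gives $E^{(1)}_\cI(p,m)=0$ and $E^{(2)}_\cI(p,m)=(1-p^{-1})p^{-m}$. Thus $\moi_\QQ(\cI)=+\infty$, while $\moi_\QQ^{(2)}(\cI)=\lct(\cI)=1$. So Theorem A gives the statement of \cite{Ng} in every case in which that statement is true.
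\end{remark}

\subsubsection{A variant of the averaged Igusa conjecture}
Give the variables positive integer weights $w=(w_1,\dots,w_n)$. Relabel the generators as $f_{dj}$, with $d\in J$ and $1\leq j\leq r_d$, where $f_{dj}$ has $w$-degree $d\geq 1$. Let $F_{dj}$ be the part of $f_{dj}$ of $w$-degree $d$. The Birch singular locus $\Sigma_d\subset\CC^n$ is the set where $\nabla F_{d1},\dots,\nabla F_{dr_d}$ are linearly dependent. We put
\[
s_d=\dim\Sigma_d,\qquad \tilde\sigma=\min_{d\in J}\frac{n-s_d}{2(d-1)}.
\]
Here $\dim\emptyset=-1$, $0/0=0$, and $c/0=+\infty$ for $c>0$.

\begin{thmB}[{cf.\ \cite[Theorem C]{Ng}}]
For each $\sigma<\tilde\sigma$ there is a constant $C$ such that
\[
|S_{g_a}(p,m)|\leq Cp^{-m\sigma}
\]
for all primes $p$, all $m\geq1$ and all primitive $a\in\ZZ_p^r$. For large $p$ one can take $C=1$. Consequently $E^{(r)}_\cI(p,m)$ satisfies the same bounds, and $\moi^{(r)}_\QQ(\cI)\geq\tilde\sigma$.
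\end{thmB}

\subsection{The ideas and earlier work}
The proof of Theorem A in \cite{Ng} extracts bounds uniform in $p$ from an explicit formula for Igusa's zeta function, and compares them with Lang--Weil counts on jet schemes. We work with one prime at a time and only estimate volumes. In one direction, we show that $\moi^{(r)}_\QQ(\cI)\geq\lct(\cI+\cJ^2)$, where $\cJ$ is the Jacobian ideal. For $r=1$, this inequality and its link with rational singularities are due to Cluckers, Koll\'ar and Musta\c{t}\u{a} \cite{CM,CKM}. In the other direction, a telescoping sum shows that the smooth locus of $X$ has finite $p$-adic volume. That finite volume forces rational singularities is an idea of Aizenbud and Avni \cite{AA1,AA2}. We quote resolution of singularities and the two standard geometric criteria in Section \ref{sing}.

The proof of Theorem B in \cite{Ng} builds on the case of one polynomial \cite{NgD}. For large $p$, a transfer principle leads to sums over jet spaces. These are bounded by means of auxiliary weights, a weighted form of Katz's estimate and the jet formula for log canonical thresholds. Small primes need a second argument, based on restriction and semicontinuity of thresholds. More recently, Nguyen \cite{NgL} obtained other uniform bounds, in terms of poles of zeta functions, from Denef's formula and Hermite interpolation.

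We replace these tools by one counting lemma for polynomial congruences, Lemma \ref{count}. Its proof shows that a set of solutions in a small box is determined by boundedly many power sums, so the box contains few solutions. The lemma is an analogue in several variables of bounds of Konyagin and Steger \cite{Ko,KS}. Working with powers of the equations modulo powers of the modulus is Coppersmith's idea \cite{Co}, and counting subsets by their power sums is the classical argument for the Prouhet--Tarry--Escott problem. Katz's estimate is needed only for $m=1$.

Sections \ref{secA} and \ref{secB} contain the two proofs and are independent of each other.

\section{Preliminaries}

\subsection{Volumes and exponential sums}
We denote by $\mu$ the Haar probability measure on $\ZZ_p^n$, for any $n$. For an ideal $\fa\subset\ZZ[x]$, we put
\[
\ord\fa(x)=\min_{f\in\fa}\ord_pf(x),\qquad V_\fa(p,m)=\mu\{x\in\ZZ_p^n\mid\ord\fa(x)\geq m\}.
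\]
Subtracting the integral over $p\ZZ_p^r$ from the integral over $\ZZ_p^r$, we find
\begin{equation}\label{orth}
\int_{a\text{ primitive}}\psi_m(g_a(x))\,|da|=\mathbf 1_{\ord\cI(x)\geq m}-p^{-r}\,\mathbf 1_{\ord\cI(x)\geq m-1}.
\end{equation}
Hence, as in \cite{Ng},
\begin{equation}\label{EV}
E^{(r)}_\cI(p,m)=V_\cI(p,m)-p^{-r}V_\cI(p,m-1).
\end{equation}

For $g\in\ZZ_p[x]$, let $\Crit_k(g)=\{x\in\ZZ_p^n\mid\nabla g(x)\equiv0\bmod p^k\}$. The next lemma is a form of the classical stationary phase computation (see \cite[Section 12.3]{IK}).

\begin{lem}\label{phase}
Let $g\in\ZZ_p[x]$, $m\geq1$ and $k=\lfloor m/2\rfloor$.
\begin{itemize}
\item[(i)] If $A\subset\ZZ_p^n$ is a union of cosets of $p^k\ZZ_p^n$ and contains $\Crit_k(g)$, then $S_g(p,m)=\int_A\psi_m(g)\,|dx|$. In particular, $|S_g(p,m)|\leq\mu(\Crit_k(g))$.
\item[(ii)] If $p$ is odd and $m\geq2$, then $|S_g(p,m)|^2\leq\mu(\Crit_k(g))\,\mu(\Crit_{m-k}(g))$.
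\end{itemize}
\end{lem}

\begin{proof}
We have $g(x+p^{m-k}z)\equiv g(x)+p^{m-k}\nabla g(x)\cdot z\bmod p^m$. So the integral of $\psi_m(g)$ over $x+p^{m-k}\ZZ_p^n$ vanishes if $x\notin\Crit_k(g)$. The complement of $A$ is a union of such cosets. This proves (i), and (ii) for even $m$.

Let $m=2k+1$ with $k\geq1$, and let $U=x+p^k\ZZ_p^n$ be a coset in $\Crit_k(g)$. Taylor's formula gives $Q\in\ZZ_p[z]$ of degree at most $2$ such that
\[
g(x+p^kz)\equiv g(x)+p^{2k}Q(z)\bmod p^{m},\qquad \nabla g(x+p^kz)\equiv p^k\nabla Q(z)\bmod p^{k+1}.
\]
Diagonalize the quadratic part of $Q$ over $\FF_p$, and let $\rho$ be its rank. If $\nabla Q$ has no zero in $\FF_p^n$, the mean of $\psi_1(Q)$ is $0$. Otherwise these zeros have density $p^{-\rho}$, and the mean is a Gauss sum of modulus $p^{-\rho/2}$. In both cases
\[
\Big|\int_U\psi_m(g)\,|dx|\Big|=\mu(U)^{1/2}\,\mu(U\cap\Crit_{k+1}(g))^{1/2}.
\]
Now sum over $U$ and apply the Cauchy--Schwarz inequality.
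\end{proof}

For $m=1$ we use Katz's extension of Deligne's estimate.

\begin{prop}[{\cite[Theorem 4]{Ka}}]\label{katz}
Let $g\in\FF_p[x]$ have degree $d\geq2$ prime to $p$. Suppose that the critical locus in $\overline\FF_p^{\,n}$ of its leading form has dimension at most $n-c$. Then $|S_g(p,1)|\leq C(n,d)\,p^{-c/2}$.
\end{prop}

\subsection{Singularities}\label{sing}
This subsection is needed only for Theorem A. Let $\fa\subset\ZZ[x]$ be a non-zero ideal. For a prime divisor $D$ on a smooth birational model $Y\to\Aff^n_\QQ$, put $\nu_D=1+\ord_D(K_{Y/\Aff^n})$. Then $\lct(\fa)$ is the infimum of the numbers $\nu_D/\ord_D(\fa)$. It is attained on any log resolution of $\fa_\QQ$, and it is $+\infty$ if $\fa_\QQ=(1)$.

We use the following fact twice. Let $\pi:Y\to\Aff^n_\QQ$ be a morphism of varieties and $P\in Y(\overline\QQ)$. The field $\QQ(P)$ embeds in $\QQ_p$ for infinitely many $p$. For all but finitely many of these, the resulting point of $Y(\QQ_p)$ lies in the open set $\pi^{-1}(\ZZ_p^n)$. We call such primes \emph{adapted to $P$}.

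The next lemma is standard and goes back to Igusa \cite{Ig}.

\begin{lem}\label{vol}
Let $\fa\subset\ZZ[x]$ be a non-zero ideal and $\sigma>0$.
\begin{itemize}
\item[(i)] If $\sigma<\lct(\fa)$, then $V_\fa(p,m)=O_p(p^{-m\sigma})$ for every $p$.
\item[(ii)] If $V_\fa(p,m)=O_p(p^{-m\sigma})$ for every large $p$, then $\sigma\leq\lct(\fa)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\pi:Y\to\Aff^n_\QQ$ be a log resolution of $\fa_\QQ$. It turns $\int_{\ZZ_p^n}p^{\tau\ord\fa(x)}|dx|$ into an integral over the compact set $\pi^{-1}(\ZZ_p^n)$. Near each point, the new integrand is a positive constant times $\prod_D|t_D|^{\nu_D-1-\tau\ord_D(\fa)}$, where the $t_D$ are local coordinates defining the divisors through that point. So the integral converges for $\tau<\lct(\fa)$, and Markov's inequality gives (i). For $\tau=\lct(\fa)<\infty$, it diverges when $p$ is adapted to a point of a divisor computing $\lct(\fa)$. The hypothesis of (ii) makes it converge for all $\tau<\sigma$ and all large $p$, so (ii) follows.
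\end{proof}

We recall two criteria. In both, $X_\QQ$ is a reduced complete intersection of codimension $r$, defined by $f_1,\dots,f_r$.

\begin{prop}[{Inversion of adjunction, \cite[Theorem 2.1 and Remark 2.2]{Mu}}]\label{adj}
If $X_\QQ$ has rational singularities, then $\nu_D>r\ord_D(\cI)$ for every $D$ whose centre lies in $\Sing(X_\QQ)$.
\end{prop}

Indeed, let $B$ be the blow-up of $\cI_\QQ$, with exceptional divisor $F=X_\QQ\times\PP^{r-1}$. Then $F$ is canonical by Elkik's theorem, so the pair $(B,F)$ is canonical by Stevens' theorem. The divisor $D$ is exceptional over $B$, and its discrepancy for $(B,F)$ is $\nu_D-1-r\ord_D(\cI)$.

The dualizing sheaf of $X_\QQ$ is generated by the Gelfand--Leray form
\[
\omega=\frac{dx_1\wedge\dots\wedge dx_n}{df_1\wedge\dots\wedge df_r}.
\]

\begin{prop}[{Kempf's criterion, \cite[Lemma 5.12]{KM}}]\label{kempf}
Let $\pi:\tilde X\to X_\QQ$ be a resolution of singularities. If $\pi^*\omega$ has no pole, then $X_\QQ$ has rational singularities.
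\end{prop}

Normality need not be assumed here. The hypothesis and Grauert--Riemenschneider vanishing give $R\pi_*\omega_{\tilde X}=\omega_{X_\QQ}$, and duality then gives $R\pi_*\cO_{\tilde X}=\cO_{X_\QQ}$.

\section{The motivic oscillation index and rational singularities}\label{secA}

Let $\cJ\subset\ZZ[x]$ be the ideal of $r\times r$ minors of the Jacobian matrix of $f_1,\dots,f_r$.

\begin{prop}\label{lower}
We have $\moi^{(r)}_\QQ(\cI)\geq\lct(\cI+\cJ^2)\geq\lct(\cI)$.
\end{prop}

\begin{proof}
Put $k=\lfloor m/2\rfloor$ and $A=\{x\mid\ord\cJ(x)\geq k\}$. If $a$ is primitive and $x\in\Crit_k(g_a)$, then one row of the Jacobian matrix at $x$ is a combination of the others modulo $p^k$, so $x\in A$. By Lemma \ref{phase}(i), $E^{(r)}_\cI(p,m)$ is therefore the integral of \eqref{orth} over $A$. Since $2k\geq m-1$, we get
\[
|E^{(r)}_\cI(p,m)|\leq\mu\{x\in A\mid\ord\cI(x)\geq m-1\}\leq V_{\cI+\cJ^2}(p,m-1).
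\]
Lemma \ref{vol}(i) gives the first inequality. The second holds because $\cI\subset\cI+\cJ^2$.
\end{proof}

\begin{lem}\label{reduced}
We have $\lct(\cI)\leq r$. If equality holds, then $X_\QQ$ is a reduced complete intersection of codimension $r$.
\end{lem}

\begin{proof}
Let $R$ be the local ring of $\Aff^n_\QQ$ at a generic point of $X_\QQ$, with regular parameters $t_1,\dots,t_k$. Krull's theorem gives $k\leq r$, and blowing up $(t_1,\dots,t_k)$ gives $\lct(\cI)\leq k$. If $\cI R$ is not the maximal ideal, then by Nakayama's lemma we can choose the parameters so that $\cI R\subset(t_1,\dots,t_{k-1},t_k^2)$. The blow-up with weights $(2,\dots,2,1)$ then gives $\lct(\cI)\leq k-\frac12$. So if $\lct(\cI)=r$, then $X_\QQ$ is a generically reduced complete intersection of codimension $r$. Being Cohen--Macaulay, it is reduced.
\end{proof}

\begin{prop}\label{upper}
If $\moi^{(r)}_\QQ(\cI)>\lct(\cI)$, then $X_\QQ$ is a complete intersection of codimension $r$ with rational singularities.
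\end{prop}

\begin{proof}
Choose $\sigma\neq r$ with $\lct(\cI)<\sigma<\moi^{(r)}_\QQ(\cI)$. By \eqref{EV},
\[
p^{rm}V_\cI(p,m)=1+\sum_{j=1}^mp^{rj}E^{(r)}_\cI(p,j).
\]
Hence $V_\cI(p,m)=O_p(p^{-m\min(\sigma,r)})$ for large $p$. Lemma \ref{vol}(ii) gives $\min(\sigma,r)\leq\lct(\cI)$, so $r\leq\lct(\cI)<\sigma$. Thus $p^{rm}V_\cI(p,m)$ is bounded in $m$ for each large $p$. Moreover, $X_\QQ$ is a reduced complete intersection of codimension $r$ by Lemma \ref{reduced}.

Let $K\subset\ZZ_p^n$ be a compact open set on which $(f_1,\dots,f_r)$ is a submersion. Taking the $f_i$ as part of local coordinates, we see that
\[
\int_{K\cap X(\ZZ_p)}|\omega|=\lim_{m\to\infty}p^{rm}\mu\{x\in K\mid\ord\cI(x)\geq m\}\leq\sup_mp^{rm}V_\cI(p,m).
\]
The bound does not depend on $K$. So, for every large $p$, the measure $|\omega|$ has finite mass on the set of points of $X(\ZZ_p)$ at which $X_\QQ$ is smooth.

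Let $\pi:\tilde X\to X_\QQ$ be a resolution, and suppose that $\pi^*\omega$ has a pole of order $b\geq1$ along a prime divisor. Take a general $\overline\QQ$-point $P$ of this divisor and a large prime $p$ adapted to $P$. In suitable coordinates near $P$, the measure $|\pi^*\omega|$ is a positive constant times $|t_1|^{-b}|dt|$. This has infinite mass. Since $\pi$ is an isomorphism outside a null set, we have a contradiction. So Proposition \ref{kempf} applies.
\end{proof}

\begin{proof}[Proof of Theorem A]
In case (i), $\cI_\QQ$ needs $r$ generators, so $\moi_\QQ(\cI)=\moi^{(r)}_\QQ(\cI)$. The zero set of $(\cI+\cJ^2)_\QQ$ is $\Sing(X_\QQ)$. By Proposition \ref{adj}, every $D$ with $\ord_D(\cI+\cJ^2)>0$ satisfies
\[
\nu_D>r\ord_D(\cI)\geq r\ord_D(\cI+\cJ^2).
\]
Hence $\lct(\cI+\cJ^2)>r$, and Proposition \ref{lower} gives (i). Part (ii) follows from Propositions \ref{lower} and \ref{upper} and Lemma \ref{reduced}.

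For (iii), let $r_0$ be the least number of generators of $\cI_\QQ$. The hypothesis forces $r_0<r$, so $\moi^{(r)}_\QQ(\cI)=\lct(\cI)$ by (ii). Then $\moi^{(r_0)}_\QQ(\cI)\neq\lct(\cI)$, and we apply (ii) to a system of $r_0$ generators.
\end{proof}

\section{Bounds of exponential sums}\label{secB}

\subsection{Counting solutions of congruences}

\begin{lem}\label{count}
Let $c,e$ be positive integers and $0<\theta<1/e$. Let $P_1,\dots,P_c\in\ZZ_p[u_1,\dots,u_c]$ be such that each $P_i-u_i^e$ has total degree less than $e$ modulo $p$. Then, for every power $q>1$ of $p$,
\[
\mu\{u\in\ZZ_p^c\mid P_1(u)\equiv\dots\equiv P_c(u)\equiv0\bmod q\}\leq C(c,e,\theta)\,q^{-c\theta}.
\]
\end{lem}

\begin{proof}
Fix $\eta$ with $\theta<\eta<1/e$, and an integer $j_0\geq 1$ such that
\begin{equation}\label{j0}
\eta(j+c)<\lfloor j/e\rfloor-c\qquad\text{for all }j\geq j_0.
\end{equation}
Put $B=\lfloor q^\eta\rfloor$, and let $T$ be the set of solutions in the box $\{1,\dots,B\}^c$. We claim that a subset of $T$ is determined by its power sums $\sum u^\alpha$ with $|\alpha|<j_0$.

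Suppose that two distinct subsets $T_1,T_2$ have the same such sums. On $R=\ZZ_p[u]$, consider the linear form
\[
\lambda(Q)=\sum_{u\in T_1}Q(u)-\sum_{u\in T_2}Q(u).
\]
By interpolation, $\lambda\neq0$. Let $u^\alpha$ be a monomial of least degree $j$ with $\lambda(u^\alpha)\neq0$. Then $j\geq j_0$. Put $t=\lfloor j/e\rfloor-c$, which is positive by \eqref{j0}.

A monomial $u^\beta$ of degree at least $j$ satisfies $\sum_i\lfloor\beta_i/e\rfloor\geq t$, so it is divisible by a product of $t$ factors of the form $u_i^e$. Replace these factors by the corresponding $P_i$. We obtain an element of $(P_1,\dots,P_c)^t$ which, modulo $p$, is $u^\beta$ plus terms of lower degree. Induction on the degree gives
\[
R=R_{<j}+(P_1,\dots,P_c)^t+pR,
\]
where $R_{<j}$ consists of the polynomials of degree less than $j$. Applying $\lambda$, we get $\lambda(R)\subset q^t\ZZ_p+p\lambda(R)$. As $\lambda(R)$ is an ideal of $\ZZ_p$, this forces $\lambda(R)\subset q^t\ZZ_p$. So $\lambda(u^\alpha)$ is a non-zero rational integer divisible by $q^t$. But its ordinary absolute value is at most $B^{c+j}$, which is less than $q^t$ by \eqref{j0}. This contradiction proves the claim.

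The claim involves at most $j_0^c$ power sums, each an integer in $[0,B^{c+j_0}]$. Hence
\[
2^{\#T}\leq(1+B^{c+j_0})^{j_0^c},\qquad\text{so}\qquad\#T\leq C'(c,e,\theta)\log q.
\]
The hypothesis on the $P_i$ is invariant under translation. So the same bound holds for the box $v+\{1,\dots,B\}^c$, for every $v\in\ZZ_p^c$. Averaging over $v$, we find that the set of all solutions has measure at most $C'B^{-c}\log q$. Since $B\geq q^\eta/2$ and $\eta>\theta$, the lemma follows.
\end{proof}

\subsection{Removing the weights}
In \cite{Ng}, weights are handled by the multiplicative substitution of Cluckers \cite{Cl}. We use an additive one, which preserves the measure exactly.

\begin{lem}\label{weights}
It suffices to prove Theorem B for $w=(1,\dots,1)$.
\end{lem}

\begin{proof}
Define a polynomial map $\varphi$ in $n(n+2)$ variables by
\[
\varphi_k(y,z)=z_k+y_{k0}^{w_k}+\dots+y_{kn}^{w_k}\qquad(1\leq k\leq n).
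\]
For fixed $y$ it is a translation in $z$, so $S_{g\circ\varphi}(p,m)=S_g(p,m)$ for all $g$. Let $\Phi_k$ be the leading form of $\varphi_k$. The $\Phi_k$ involve disjoint sets of variables. So $\Phi=(\Phi_1,\dots,\Phi_n)$ is a submersion outside the set $\bigcup_k\{y_{k0}=\dots=y_{kn}=0\}$, which has codimension $n+1\geq n-s_d$.

The polynomial $f_{dj}\circ\varphi$ has ordinary degree $d$ and leading form $F_{dj}\circ\Phi$. Where $\Phi$ is a submersion, the Birch singular locus of these forms agrees with $\Phi^{-1}(\Sigma_d)$, by the chain rule. Hence that locus has codimension at least $n-s_d$. So the substitution does not decrease $\tilde\sigma$.
\end{proof}

\subsection{Critical points modulo prime powers}
From now on, $w=(1,\dots,1)$ and $\tilde\sigma>0$. In particular, $s_d<n$ for all $d\in J$.

\begin{prop}\label{crit}
Let $0<\gamma<2\tilde\sigma$. There is a constant $C$ such that $\mu(\Crit_k(g_a))\leq Cp^{-k\gamma}$ for all primes $p$, all $k\geq1$ and all primitive $a\in\ZZ_p^r$.
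\end{prop}

\begin{proof}
\textbf{Step 1:} \emph{Identities over $\ZZ$.}
In this step the coordinates $a_{dj}$ of $a$ are indeterminates. Fix an index $(d,j)$ and put $c=\min(n,n-s_d)\geq1$. A general rational subspace of dimension $c$ contains no non-zero point of the cone $\Sigma_d$. After a change of variables in $\mathrm{GL}_n(\ZZ)$, depending on $d$, we may write $x=(u,x')$ with $u=(u_1,\dots,u_c)$ so that this subspace is $\{x'=0\}$. Put
\[
h_\ell=\frac{\partial g_a}{\partial x_\ell}(u,x'),\qquad H_\ell=\sum_{i=1}^{r_d}a_{di}\frac{\partial F_{di}}{\partial x_\ell}(u,0)\qquad(1\leq\ell\leq n).
\]
Let $\mathfrak n\subset\ZZ[a,x]$ be the ideal generated by the $a_{d'j'}$ with $d'>d$. Each $H_\ell$ is homogeneous of degree $d-1$ in $u$. Modulo $\mathfrak n$, the difference $h_\ell-H_\ell$ has degree less than $d-1$ in $u$.

The $H_\ell$ have no common zero with $a_{dj}\neq0$ and $u\neq0$. By the Nullstellensatz, $(u)^{e_0}\subset(H)$ in the ring $\QQ[a,a_{dj}^{-1},u]$, for some $e_0\geq1$. By homogeneity, $(u)^{e_0+d-1}\subset(H)(u)^{e_0}$. Therefore $(u)^e\subset(H)^t$ for all $t\geq1$, where $e=e_0+t(d-1)$. As $t\to\infty$, the ratio $ct/e$ tends to $c/(d-1)\geq2\tilde\sigma$. We fix $t$ with $ct/e>\gamma$.

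Clearing denominators, we get positive integers $\Delta,N$ and identities
\begin{equation}\label{null}
\Delta a_{dj}^Nu_i^e=\sum_{|\beta|=t}A_{i\beta}H^\beta\qquad(1\leq i\leq c),
\end{equation}
with $A_{i\beta}\in\ZZ[a,u]$ homogeneous of degree $e_0$ in $u$. Replacing $H$ by $h$ on the right gives
\begin{equation}\label{Pi}
P_i:=\sum_{|\beta|=t}A_{i\beta}h^\beta=\Delta a_{dj}^Nu_i^e+Q_i+R_i,\qquad\deg_uQ_i<e,\quad R_i\in\mathfrak n,
\end{equation}
in $\ZZ[a,x]$. We take the same $\Delta$ and $N$ for all indices $(d,j)$, and we let $M\geq 1$ bound the degrees in $u$ of all the $R_i$.

\smallskip
\textbf{Step 2:} \emph{Choice of the index.}
Fix $p$ and a primitive $a\in\ZZ_p^r$. We claim that for some index $(d,j)$, the number $\delta=\Delta a_{dj}^N$ satisfies
\begin{equation}\label{index}
|\delta|_p\geq|\Delta|_p^{\kappa}\qquad\text{and}\qquad|a_{d'j'}|_p<|\delta|_p^M\quad\text{whenever }d'>d,
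\end{equation}
where $\kappa$ depends only on $M$, $N$ and $\#J$. Start with an index for which $a_{dj}$ is a unit, so that the first condition holds with $\kappa=1$. If the second condition fails at $(d',j')$, move to that index. The first condition then holds with $1+MN\kappa$ in place of $\kappa$. Since $d$ increases, we stop after fewer than $\#J$ moves.

\smallskip
\textbf{Step 3:} \emph{Counting.}
Use \eqref{Pi} for this index, and fix $x'\in\ZZ_p^{n-c}$. Consider
\[
P_i^*(v)=\delta^{e-1}P_i(v/\delta,x')=v_i^e+\delta^{e-1}Q_i(v/\delta,x')+\delta^{e-1}R_i(v/\delta,x').
\]
The second term on the right lies in $\ZZ_p[v]$ and has degree less than $e$. The third lies in $p\ZZ_p[v]$, by \eqref{index}. So Lemma \ref{count} applies to the $P_i^*$, with $\theta=\gamma/(ct)<1/e$.

If $(u,x')\in\Crit_k(g_a)$, then \eqref{Pi} shows that $P_i^*(\delta u)\equiv0\bmod p^{kt}$ for all $i$. The set of such $u$ therefore has measure at most
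\[
|\delta|_p^{-c}\,C(c,e,\theta)\,p^{-ktc\theta}\leq\Delta^{c\kappa}\,C(c,e,\theta)\,p^{-k\gamma}.
\]
We integrate over $x'$ and take the largest constant over the finitely many indices.
\end{proof}

\subsection{Proof of Theorem B}
We may assume that $\sigma>0$ and, by Lemma \ref{weights}, that $w=(1,\dots,1)$. Choose $\gamma$ with $2\sigma<\gamma<2\tilde\sigma$. We show that
\begin{equation}\label{goal}
|S_{g_a}(p,m)|\leq Cp^{-m\gamma/2}
\end{equation}
with $C\geq1$ independent of $p$, $m$ and the primitive vector $a$.

Let $m\geq2$. For odd $p$, \eqref{goal} follows from Lemma \ref{phase}(ii) and Proposition \ref{crit}. For $p=2$ we use Lemma \ref{phase}(i) instead, which costs a factor of at most $2^{\gamma/2}$.

Let $m=1$. Finitely many primes can be absorbed in $C$, so assume that $p\nmid\Delta$ and $p>\max J$. Take $(d,j)$ as in \eqref{index}. Then $a_{dj}$ is a unit, and $p\mid a_{d'j'}$ for $d'>d$. So $g_a\bmod p$ has degree at most $d$, and its part of degree $d$ is $G=\sum_ia_{di}F_{di}\bmod p$. By \eqref{null}, $G$ has no non-zero critical point over $\overline\FF_p$ in the $c$-dimensional subspace $\{x'=0\}$. Hence $G\neq0$, and its critical locus, being a cone, has dimension at most $n-c$. If $d=1$, then $S_{g_a}(p,1)=0$. If $d\geq2$, then $c>\gamma$, and Proposition \ref{katz} gives \eqref{goal}.

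The right side of \eqref{goal} is at most $Cp^{-m\sigma}$, and it is at most $p^{-m\sigma}$ as soon as $p^{\gamma/2-\sigma}\geq C$. Integrating over $a$ gives the same bounds for $E^{(r)}_\cI(p,m)$. Hence $\moi^{(r)}_\QQ(\cI)\geq\tilde\sigma$. \qed

\section{Some remarks and an open question}

\subsection{}
In \cite[Section 3]{Ng}, the index is also defined using all finite extensions $L$ of $\QQ_p$ for large $p$. Our proofs cover that definition too. Lemmas \ref{phase} and \ref{vol}(i) and Proposition \ref{lower} hold over $L$ with the same proofs, while Proposition \ref{upper} needs decay only over $\QQ_p$. This gives Theorem A.

For the inequality $\moi^{(r)}_\QQ(\cI)\geq\tilde\sigma$, remove the weights as before, set one coordinate of $a$ equal to $1$, and regard the others as variables. By Proposition \ref{crit} and Lemma \ref{vol}(ii), the ideal generated by the $\partial g_a/\partial x_\ell$ has log canonical threshold at least $2\tilde\sigma$. Multiplying $a$ by a unit does not change $\Crit_k(g_a)$, so Lemmas \ref{phase}(i) and \ref{vol}(i) give the required decay over $L$.

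\subsection{}
It is conjectured in \cite{CN,Ng} that $2(d-1)$ can be replaced by $d$ in the exponent when $w=(1,\dots,1)$. We do not prove this. The polynomial $x_1^d+\dots+x_n^d$ shows that the range of $\gamma$ in Proposition \ref{crit} is optimal. A better count of critical points is therefore not enough, and one would have to find further cancellation inside the critical set.

\end{document}
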